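\documentclass[10pt,numbers]{elsarticle}
\usepackage{amssymb,amsmath}
\usepackage[left=35mm,right=35mm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newdefinition{rmk}{Remark}
\newdefinition{defi}{Definition}
\newproof{prf}{Proof}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Hb}{\mathsf{H}}
\newcommand{\Vb}{\mathsf{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand*{\QED}{\hfill\ensuremath{\square}}

\begin{document}

\begin{frontmatter}

\title{A Short Proof of the Cryptographic Properties of the Butterfly Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fu and Feng proved that the butterfly structures with odd branch size $k$, exponent $(2^i+1)2^t$, $\gcd(i,k)=1$, and coefficient $\alpha\neq0,1$ have nonlinearity $2^{2k-1}-2^k$, Walsh spectrum $\{0,\pm2^k,\pm2^{k+1}\}$ and differential uniformity at most 4.

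\noindent We give a short, self-contained proof. The symmetry of the closed butterfly shows that no nontrivial combination of its two halves is the $(2^i+1)$-th power of a linear form. The nonlinearity and the differential bound then follow by inspecting one derivative in a suitable basis, with no elimination of variables. One binomial sum gives the exact Walsh spectrum and the algebraic degree.

\noindent The coefficient $\alpha=1$ is covered as well.
\end{abstract}

\begin{keyword}
S-box \sep butterfly structure \sep differential uniformity \sep nonlinearity \sep Walsh spectrum
\MSC 94A60 \sep 11T71
\end{keyword}

\end{frontmatter}

\section{Introduction}

The resistance of a block cipher to differential and linear attacks depends on the differential uniformity and the nonlinearity of its S-boxes. On an even number $2k$ of bits, permutations with the least possible differential uniformity 2, called APN permutations, are known only for $2k=6$. One therefore looks for differentially 4-uniform permutations that reach the best known nonlinearity $2^{2k-1}-2^k$.

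Perrin, Udovenko and Biryukov \cite{PUB} discovered the butterfly structure by decomposing the 6-bit APN permutation. For odd $k$ and exponent $3\cdot2^t$ they bounded its differential uniformity by 4, and they conjectured that its nonlinearity is $2^{2k-1}-2^k$. Fu and Feng \cite{FF} (see also \cite{FFW}) proved the conjecture for all exponents $(2^i+1)2^t$ with $\gcd(i,k)=1$. Canteaut, Duval and Perrin \cite{CDP} proved it for the exponent 3 while allowing a second coefficient, and Li, Tian, Yu and Wang \cite{LTYW} treated a family containing both cases.

These proofs count the solutions of two systems of linearized equations, one for the differential uniformity and one for the nonlinearity. In \cite{FF} this takes two nonvanishing lemmas, two long case analyses and an appendix. Anbar, Kalayc{\i} and Meidl \cite{AKM} later bounded systems of the second kind by B\'ezout's theorem, and noted that their method applies to the butterflies of \cite{CDP}.

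In this paper we reprove the results of \cite{FF} without solving either system. The main theorem is Theorem~\ref{thm:nl}. Put $q=2^i$. Both halves of the closed butterfly are combinations of $x^{q+1}$, $x^qy$, $xy^q$ and $y^{q+1}$, and this shape survives linear substitutions. So the direction of any derivative can be moved to $(1,0)$, where the derivative is read off from the coefficients. The only obstruction is a combination of the two halves equal to the $(q+1)$-th power of a linear form, and exchanging $x$ and $y$ rules that out. The value of the nonlinearity needs only Lemmas~\ref{lem:arc}, \ref{lem:key} and~\ref{lem:walsh}, and these use nothing beyond linear algebra and basic properties of finite fields.

Several ingredients are known, although we prove all that we need. Polynomials of the above shape are G\"olo\u{g}lu's biprojective polynomials. Their linear substitutions, their degenerate class and the normal form in Lemma~\ref{lem:walsh} appear in his classification of biprojective APN functions \cite{Gol}, which is the work closest to ours in method. Powers of linear forms also occur as the exceptional case for Carlet's functions in \cite{AKM}. Lemma~\ref{lem:arc} is the classical fact that the points $(1,u,u^q,u^{q+1})$ lie on an arc in projective 3-space; see \cite{CG}. Our contribution is the symmetry argument of Lemma~\ref{lem:key}, the sum in Lemma~\ref{lem:sum}, and the short route from these to the theorems.

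Section~\ref{sec:pre} fixes the notation. Section~\ref{sec:non} treats the differential uniformity, algebraic degree and nonlinearity for $\alpha\neq0,1$. Section~\ref{sec:one} treats $\alpha=1$, and Section~\ref{sec:con} concludes.

\section{Preliminaries}\label{sec:pre}

Throughout, $k\geq3$ is odd, $i$ is a positive integer with $\gcd(i,k)=1$, $q=2^i$ and $K=\F_{2^k}$. (For $k=1$ there is no $\alpha\neq0,1$, and all butterflies are linear.) The absolute trace $\Tr$ of $K$ satisfies $\Tr(x^q)=\Tr(x)$. Since $\gcd(q^2-1,2^k-1)=2^{\gcd(2i,k)}-1=1$, the maps $x^{q+1}$, $x^{q-1}$ and $x^{q^2-1}$ permute $K$. Hence $x^q+x$ and $x^{q^2}+x$ have kernel $\F_2$, and $bx+cx^q$ is at most two-to-one if $(b,c)\neq(0,0)$.

For $g:K^2\to K$ put
\[
\W_g(u,v)=\sum_{x,y\in K}(-1)^{\Tr(g(x,y)+ux+vy)},\qquad
\Lambda_g=\{\W_g(u,v):u,v\in K\}.
\]
An invertible $K$-linear substitution in $(x,y)$ does not change $\Lambda_g$.

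\begin{defi}
Let $F=(F_1,F_2):K^2\to K^2$. Its differential spectrum is the set of the numbers $|\{z:F(z+h)+F(z)=h'\}|$ with $h,h'\in K^2$ and $h\neq0$. The largest of them is its differential uniformity. Its Walsh spectrum $\Lambda_F$ is the union of the sets $\Lambda_{\lambda F_1+\mu F_2}$ over $(\lambda,\mu)\neq(0,0)$. Its nonlinearity is $2^{2k-1}-\frac12\max_{W\in\Lambda_F}|W|$.
\end{defi}

The algebraic degree $\deg$ of a function on $K^2$ is the largest sum of the binary weights of $m$ and $n$, taken over the monomials $x^my^n$ of its reduced polynomial. Recall that a function of degree at most $m$ sums to zero over every $\F_2$-subspace of dimension $m+1$.

\begin{defi}[\cite{PUB}]
Let $\alpha\in K$, let $x^e$ permute $K$, and put $R_y(x)=(x+\alpha y)^e+y^e$. The closed and open butterflies are
\[
\Vb_e^\alpha(x,y)=(R_x(y),R_y(x)),\qquad
\Hb_e^\alpha(x,y)=(R_s(y),s)\quad\text{with } s=R_y^{-1}(x).
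\]
\end{defi}

The map $\Hb_e^\alpha$ is an involution, since it sends $(R_y(s),y)$ to $(R_s(y),s)$. The same formula shows that the graphs of $\Hb_e^\alpha$ and $\Vb_e^\alpha$ differ by a permutation of the four coordinates. So the two maps have the same differential spectrum and the same nonzero Walsh values \cite{PUB}. Also, $0$ is a Walsh value of $\Hb_e^\alpha$, as it is of every permutation.

We always take $e=(2^i+1)2^t$ with $0\leq t\leq k-1$. Changing $t$ only applies field automorphisms to some input and output coordinates, which affects none of the properties studied here. In the proofs we therefore set $t=0$ and write $\Hb_e^\alpha=(H_1,H_2)$ and $\Vb_e^\alpha=(V_1,V_2)$, where
\[
V_1=(\alpha x+y)^{q+1}+x^{q+1},\qquad V_2=(x+\alpha y)^{q+1}+y^{q+1}.
\]

A \emph{$q$-form} is a polynomial
\[
[a,b,c,d]=ax^{q+1}+bx^qy+cxy^q+dy^{q+1},\qquad a,b,c,d\in K.
\]
It is \emph{degenerate} if it equals $\kappa\ell^{q+1}$ for some $\kappa\in K$ and some nonzero linear form $\ell$. Since $(ux+vy)^{q+1}=[u^{q+1},u^qv,uv^q,v^{q+1}]$, a degenerate $q$-form satisfies $ad=bc$. Invertible linear substitutions preserve both $q$-forms and degeneracy. The derivative of $g=[a,b,c,d]$ in the direction $(1,0)$ is
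\begin{equation}\label{eq:der}
g(x+1,y)+g(x,y)=a(x^q+x+1)+by+cy^q.
\end{equation}

\begin{lem}\label{lem:arc}
The $(q+1)$-th powers of at most four pairwise non-proportional nonzero linear forms are linearly independent over $K$.
\end{lem}

\begin{prf}
We may assume that there are exactly four forms. After a substitution and scaling they are $x$, $y$, $x+uy$ and $x+vy$, with $u,v$ distinct and nonzero. The powers of the first two are $[1,0,0,0]$ and $[0,0,0,1]$. The powers of the last two have middle coefficients $(u,u^q)$ and $(v,v^q)$, and these are independent because $u^{q-1}\neq v^{q-1}$.\QED
\end{prf}

\section{Butterfly Structure with $\alpha\neq0,1$}\label{sec:non}

The following lemma controls both the differential uniformity and the nonlinearity. It also holds for $\alpha=1$.

\begin{lem}\label{lem:key}
Let $\alpha\neq0$. Then
\begin{enumerate}[(1)]
\item $V_1$ and $V_2$ have no common zero in $K^2$ other than $(0,0)$;
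\item $\lambda V_1+\mu V_2$ is nondegenerate for every $(\lambda,\mu)\neq(0,0)$.
\end{enumerate}
\end{lem}

\begin{prf}
(1) At a common zero we have $y=(\alpha+1)x$ and $x=(\alpha+1)y$. Hence $\alpha^2x=0$, and $x=y=0$.

(2) Suppose that $\lambda V_1+\mu V_2=\kappa\ell^{q+1}$. Exchanging $x$ and $y$ gives $\mu V_1+\lambda V_2=\kappa\bar\ell^{\,q+1}$, where $\bar\ell(x,y)=\ell(y,x)$.

If $\lambda\neq\mu$, these two equations express each of $V_1,V_2$ as a combination of $\ell^{q+1}$ and $\bar\ell^{\,q+1}$. Each expression is a relation among the powers of at most four linear forms. By Lemma~\ref{lem:arc}, each of $x$, $\alpha x+y$ and $y$ must then be proportional to $\ell$ or to $\bar\ell$. This is impossible, because these three forms are pairwise non-proportional.

If $\lambda=\mu$, then $V_1+V_2=[\alpha^{q+1},\alpha^q+\alpha,\alpha^q+\alpha,\alpha^{q+1}]$ is degenerate. The condition $ad=bc$ gives $\alpha^{q+1}=\alpha^q+\alpha$, that is, $(\alpha+1)^{q+1}=1$. So $\alpha=0$, a contradiction.\QED
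\end{prf}

\subsection{Differential uniformity}

\begin{thm}\label{thm:du}
Let $k$ be odd, $\gcd(i,k)=1$, $e=(2^i+1)2^t$ and $\alpha\neq0,1$. Then $\Hb_e^\alpha$ and $\Vb_e^\alpha$ have differential uniformity at most 4.
\end{thm}

\begin{prf}
Fix a nonzero direction $h\in K^2$. By Lemma~\ref{lem:key}(1), $\Vb_e^\alpha(h)\neq0$. So we can choose $K$-bases of the input and the output in which $h=(1,0)$ and $\Vb_e^\alpha(h)=(1,0)$. The map becomes $([1,b_1,c_1,d_1],[0,b_2,c_2,d_2])$, and by (\ref{eq:der}) its derivative is
\[
\bigl(x^q+x+1+b_1y+c_1y^q,\ \ b_2y+c_2y^q\bigr).
\]
By Lemma~\ref{lem:key}(2), $(b_2,c_2)\neq(0,0)$. Thus a prescribed value of the derivative allows at most two values of $y$, and each of them allows at most two values of $x$.\QED
\end{prf}

\subsection{Algebraic degree}\label{sbs:deg}

Following Nyberg \cite{Nyb}, put $r=\sum_{j=0}^{(k-1)/2}2^{(2ij\bmod k)}$. The exponents are distinct and one of them is $0$, so $r$ is odd and $r<2^k-1$. Moreover $(q+1)r\equiv1+q+\dots+q^k\equiv1\pmod{2^k-1}$. With $w=(x+y^{q+1})^r$ we therefore have $w^{q+1}=x+y^{q+1}$, $H_2=w+\alpha y$ and
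\begin{equation}\label{eq:H}
H_1=(\alpha w+(\alpha^2+1)y)^{q+1}+(w+\alpha y)^{q+1}=Aw^{q+1}+Bw^qy+Cwy^q+Dy^{q+1}.
\end{equation}
Here $B=\alpha^{q+2}+\alpha^q+\alpha$ and $C=\alpha^{2q+1}+\alpha^q+\alpha$. The constants $A$ and $D$ play no role.

\begin{lem}\label{lem:sum}
For every $\alpha\in K$ we have $\sum_{y\in K}H_1(1,y)=\alpha^{q+1}(\alpha^q+\alpha)$.
\end{lem}

\begin{prf}
The sum runs over the solutions $(w,y)$ of $w^{q+1}+y^{q+1}=1$. Each of $w^{q+1}$ and $y^{q+1}$ runs once through $K$, and so sums to zero. By symmetry, $w^qy$ and $wy^q$ have the same sum. For $y\neq0$ put $v=y^{-(q+1)}$, so that $w=y(1+v)^r$. Then
\[
\sum wy^q=\sum_{v\in K^*}v^{-1}(1+v)^r=\sum_{j=0}^r\binom rj\sum_{v\in K^*}v^{j-1}=\binom r1=1,
\]
because the inner sum is $1$ for $j=1$ and $0$ otherwise. The total is thus $B+C=\alpha^{q+1}(\alpha^q+\alpha)$.\QED
\end{prf}

\begin{thm}\label{thm:deg}
Under the hypotheses of Theorem~\ref{thm:du}, $\Vb_e^\alpha$ has algebraic degree 2, and the left and right halves of $\Hb_e^\alpha$ have algebraic degrees $k+1$ and $k$.
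\end{thm}

\begin{prf}
The first claim is clear. Expand $w=\prod_{j=0}^{(k-1)/2}(x+y^{q+1})^{q^{2j}}$. A term that takes $x$ from $m$ of the factors has degree at most $m+2(\frac{k+1}2-m)=k+1-m$, and the term with $m=0$ is $y$. Hence $\deg w\leq k$, and $\deg H_1\leq k+1$ by (\ref{eq:H}).

Since $H_1(0,y)$ is a multiple of $y^{q+1}$, it sums to zero over $K$. By Lemma~\ref{lem:sum}, $H_1$ has a nonzero sum over the $(k+1)$-dimensional space $\F_2\times K$. So $\deg H_1=k+1$. Now (\ref{eq:H}) forces $\deg w=k$, and hence $\deg H_2=k$.\QED
\end{prf}

\subsection{Nonlinearity}

We first find the Walsh values of a single $q$-form.

\begin{lem}\label{lem:walsh}
Let $g$ be a nondegenerate $q$-form. Then one of the following holds:
\begin{enumerate}[(a)]
\item $\Lambda_g=\{\pm2^k\}$;
\item $\Lambda_g=\{0,\pm2^{k+1}\}$, and $g$ vanishes at some nonzero point of $K^2$.
\end{enumerate}
Case (b) holds whenever $g$ is the sum of the $(q+1)$-th powers of two independent linear forms.
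\end{lem}

\begin{prf}
The derivatives of $\Tr(g)$ are affine, so each is balanced or constant. If those in all nonzero directions are balanced, then only $h=(h_1,h_2)=(0,0)$ contributes to
\[
\W_g(u,v)^2=\sum_{h\in K^2}(-1)^{\Tr(uh_1+vh_2)}\sum_{z\in K^2}(-1)^{\Tr(g(z+h)+g(z))},
\]
and so $|\W_g|=2^k$ everywhere.

Otherwise, choose a basis in which the derivative in the direction $(1,0)$ is constant, and write $g=[a,b,c,d]$. By (\ref{eq:der}) this derivative is $\Tr\bigl((a+a^q)x^q+(b^q+c)y^q+a\bigr)$. Hence $a\in\F_2$ and $c=b^q$. We claim that in a suitable basis
\begin{equation}\label{eq:nf}
g=x^qy+xy^q+\delta y^{q+1}\qquad\text{for some }\delta\in K.
\end{equation}
If $a=0$, then $b\neq0$ by nondegeneracy, and we replace $y$ by $y/b$. If $a=1$, then $g=(x+by)^{q+1}+(sy)^{q+1}$ for some $s\in K$, and $s\neq0$ by nondegeneracy. Any such sum of powers of two independent forms becomes $x^{q+1}+(x+y)^{q+1}$ in a suitable basis, and this is (\ref{eq:nf}) with $\delta=1$.

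The $q$-form (\ref{eq:nf}) vanishes at $(1,0)$. Summing over $x$ first gives
\[
\W_g(u,v)=2^k\sum_{y:\ y^{q^2}+y=u^q}(-1)^{\Tr(\delta y^{q+1}+vy)}.
\]
This sum has no terms or two terms, so $\W_g(u,v)\in\{0,\pm2^{k+1}\}$. The value $0$ occurs when $u=0$ and $\Tr(\delta+v)=1$.

In both cases both signs occur. Indeed, $\sum\W_g=2^{2k}$ and $\sum\W_g^2=2^{4k}$. If $\W_g$ took only one nonzero value, that value would be $2^{2k}>2^{k+1}$.\QED
\end{prf}

\begin{thm}\label{thm:nl}
Let $k$ be odd, $\gcd(i,k)=1$, $0\leq t\leq k-1$, $e=(2^i+1)2^t$ and $\alpha\in\F_{2^k}\setminus\{0,1\}$. Then $\Hb_e^\alpha$ and $\Vb_e^\alpha$ have nonlinearity $2^{2k-1}-2^k$ and Walsh spectrum $\{0,\pm2^k,\pm2^{k+1}\}$.
\end{thm}

\begin{prf}
It suffices to treat $\Vb_e^\alpha$. By Lemma~\ref{lem:key}(2), Lemma~\ref{lem:walsh} applies to every $\lambda V_1+\mu V_2$ with $(\lambda,\mu)\neq(0,0)$, and $V_1$ is in case (b). This proves the value of the nonlinearity.

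For the spectrum it remains to find a combination in case (a). The values $H_1(1,y)$ are exactly the values of $V_1$ on the set $V_2=1$. By Lemma~\ref{lem:sum} their sum is nonzero, so they do not run through $K$. Let $\mu$ be an omitted value. Suppose that $V_1+\mu V_2$ vanishes at some $z\neq0$. Then $V_2(z)\neq0$ by Lemma~\ref{lem:key}(1), and after scaling $z$ we have $V_2(z)=1$ and $V_1(z)=\mu$. This contradicts the choice of $\mu$, so $V_1+\mu V_2$ is in case (a).\QED
\end{prf}

\begin{rmk}
The same argument gives the differential bound and the nonlinearity for the larger family of \cite{CDP,LTYW}. There $R_y(x)=(x+\alpha y)^{q+1}+\beta y^{q+1}$, with $\alpha\beta\neq0$ and $\beta\neq(\alpha+1)^{q+1}$. Only two lines of Lemma~\ref{lem:key} change. A nonzero common zero gives $(\alpha+\beta^r)^2=1$, and the case $\lambda=\mu$ gives $\alpha^{q+1}+1+\beta=\alpha^q+\alpha$. Each of these says that $\beta=(\alpha+1)^{q+1}$.
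\end{rmk}

\section{Butterfly Structure with $\alpha=1$}\label{sec:one}

For $\alpha=1$ the open butterfly is the Feistel construction of Li and Wang \cite{LW}, who found its differential spectrum and algebraic degree. The other statements below are from \cite{FF}. We use the known fact that this closed butterfly is linearly equivalent to a Gold function; see \cite{LLHQ,DZ} for more general results.

\begin{thm}
Let $k\geq3$ be odd, $\gcd(i,k)=1$ and $e=(2^i+1)2^t$. Then $\Hb_e^1$ and $\Vb_e^1$ are permutations with differential spectrum $\{0,4\}$, Walsh spectrum $\{0,\pm2^{k+1}\}$ and nonlinearity $2^{2k-1}-2^k$. Their algebraic degrees are $k$ and $2$, respectively.
\end{thm}

\begin{prf}
Write $\F_{2^{2k}}=K(\omega)$ with $\omega^2=\omega+1$. Let $j$ be the even one of $i$ and $i+k$, and put $Q=2^j$. Then $\gcd(j,2k)=2$, $\omega^Q=\omega$, and $x^Q=x^q$ on $K$. Therefore
\[
(x+\omega y)^{Q+1}=x^{q+1}+\omega(x^qy+xy^q)+\omega^2y^{q+1}=V_2+\omega^2V_1.
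\]
As $2k/\gcd(j,2k)$ is odd, $Z^{Q+1}$ permutes $\F_{2^{2k}}$, so $\Vb_e^1$ is a permutation. For $U\neq0$ the map $Z\mapsto Z^QU+ZU^Q$ has kernel $U\F_4$, which gives the differential spectrum. Bijectivity implies $\W_g(0,0)=0$ for every nontrivial combination $g$ of $V_1$ and $V_2$. By Lemma~\ref{lem:key}(2), every such $g$ is then in case (b) of Lemma~\ref{lem:walsh}. This gives the Walsh spectrum and the nonlinearity.

Clearly $\Vb_e^1$ is quadratic. The function $w$ of Section~\ref{sbs:deg} does not depend on $\alpha$, so $\deg H_2=k$. By the expansion of $w$, a monomial of $H_1$ of degree above $k$ has the shape $x^{2^m}y^{2^k-1}$ with $0\leq m<k$. The identity $H_1(s^{q+1}x,sy)=s^{q+1}H_1(x,y)$ for $s\in K^*$ forces $m=0$. The coefficient of $xy^{2^k-1}$ is therefore the sum of $H_1$ over $\F_2\times K$, which is zero by Lemma~\ref{lem:sum}. Hence $\deg H_1\leq k$.\QED
\end{prf}

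\begin{rmk}
The proof of Theorem~\ref{thm:nl} shows that $\Vb_e^\alpha$ is not a permutation for $\alpha\neq0,1$, and for $\alpha=0$ we have $V_1=V_2$. So $\Vb_e^\alpha$ is a permutation exactly when $\alpha=1$, as conjectured in \cite{FF}. Ding and Zieve \cite{DZ} have determined all permutations among the generalized closed butterflies.
\end{rmk}

\section{Conclusion}\label{sec:con}

The nonlinearity and the differential bound of the butterflies have a common cause: the two halves of the closed butterfly span no power of a linear form. Together with the absence of a common zero, this reduces both properties to the derivative (\ref{eq:der}). The sum $\alpha^{q+1}(\alpha^q+\alpha)$ explains why $\alpha=1$ differs from the other nonzero coefficients in algebraic degree, Walsh spectrum and bijectivity.

\end{document}
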